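\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\fo{\mathfrak o}
\newcommand\fg{\mathfrak g}
\newcommand\FN{\mathfrak N}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CL{\mathcal L}
\newcommand\CF{\mathcal F}
\newcommand\CH{\mathcal H}
\newcommand\CN{\mathcal N}
\newcommand\BZ{\mathbf Z}
\newcommand\BQ{\mathbf Q}
\newcommand\BC{\mathbf C}
\newcommand\BF{\mathbf F}
\newcommand\Ba{\mathbf a}
\newcommand\Bc{\mathbf c}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\We{\textstyle\bigwedge}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

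\begin{document}
\title{The exotic nilpotent cone over a discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato and Shoji--Sorlin proved the conjecture of Achar--Henderson which expresses the local intersection cohomology of exotic nilpotent orbit closures by double Kostka polynomials. The exotic nilpotent cone is the case $\fo=k[[t]]$ of a variety of alternating matrices over a complete discrete valuation ring $\fo$. We prove that the same formula holds for every $\fo$ with perfect residue field, including mixed characteristic and residue characteristic 2. We prove it with integral coefficients: the stalks are torsion free, and Frobenius acts on them by scalars.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

Let $\FN$ be Kato's exotic nilpotent cone for $Sp_{2n}$ ([Ka1]). Its orbits $\mathbb O_\la$ are indexed by the set $\CP_{n,2}$ of double partitions $\la=(\alpha;\beta)$ of $n$. Let $K$ be the intersection complex of $\ol{\mathbb O}_\la$, with coefficients in a field of characteristic zero. Achar and Henderson [AH] predicted that the stalk of $K$ at $z\in\mathbb O_\mu$ lives in degrees divisible by 4, and that
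\begin{equation*}\tag{*}
\sum_{i\ge0}(\rank\CH^{4i}_zK)\,y^{2i}=y^{-a(\la)}\wt K_{\la,\mu}(y).
\end{equation*}
Here $\wt K_{\la,\mu}$ is Shoji's modified Kostka polynomial [Sh], and $a(\la)=2\sum_i(i-1)(\alpha_i+\beta_i)+|\beta|$. This was proved by Kato [Ka2] over $\BC$, and by Shoji and Sorlin [SS2, Theorem 5.7] over $\ol\BF_q$ for odd $q$. The latter also showed that all Frobenius eigenvalues on $\CH_z^{4i}K$ equal $q^{2i}$.

Now let $\fo$ be any complete discrete valuation ring with perfect residue field $k$, for example $\BZ_p$. Consider the alternating matrices of size $2n+1$ over $\fo$ whose upper left Pfaffian of size $2n$ has valuation $n$. Modulo a high power of the maximal ideal they form a variety $X$ over $k$. The elementary divisors of the matrix and of its upper left block divide $X$ into strata $X_\la$, $\la\in\CP_{n,2}$. For $\fo=k[[t]]$ this stratified variety is smoothly equivalent to $\FN$. Our main result (Theorem 6.1) is the following.

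\medskip
{\it For every $\fo$ and every prime $l$ invertible in $k$, the stalks of $K=\IC(\ol X_\la,\BZ_l)$ are free $\BZ_l$-modules, live in degrees divisible by 4, and satisfy $(*)$. If $k=\BF_q$, Frobenius acts on $\CH^{4i}_zK$ as the scalar $q^{2i}$. The stalks with coefficients in $\BF_l$ do not depend on $\fo$ either.}
\medskip

Thus [SS2, Theorem 5.7] holds without the assumptions of equal characteristic, odd characteristic and rational coefficients. We use that theorem as an input, to identify the ranks.

The closest earlier results concern the affine Grassmannian. Zhu [Z] computed its intersection cohomology in mixed characteristic, and Bando [Ba] compared it with equal characteristic by a degeneration which we borrow. Torsion-freeness there is the Mirkovi\'c--Vilonen conjecture, proved at good primes in [AR], [MR]. The mirabolic and quaternionic Satake equivalences [BFGT], [CMNO] treat spaces close to $\FN$, over $\BC[[t]]$ and with complex coefficients. Mautner [Ma2] constructed parity sheaves on the enhanced nilpotent cone.

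The proof has two parts. In Sections 1--3 we join each $\fo$ to $\BC[[t]]$ by degenerations, and show that the constant sheaf on a stratum, extended by zero, has no vanishing cycles. We use neither resolutions nor contracting slices for the exotic strata. We prove the assertion first for enhanced strata, and transport it by a correspondence which is triangular in the direction opposite to the closure order. In Sections 4 and 5 we work over $\BC$. We show that the exotic and enhanced cones have the same integral extension algebra, and deduce that the cohomology of Springer fibres has a good filtration. This gives torsion-freeness. The last section combines the two parts, and applies the result to count isotropic flags in finite abelian $p$-groups.

\bigskip
{\bf Contents}
\medskip

1. Alternating forms over a discrete valuation ring

2. Degenerations

3. A local acyclicity result

4. Extension algebras

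5. Integral coefficients

6. Kostka polynomials

\section{Alternating forms over a discrete valuation ring}

\para{1.1.}
Fix $n\ge1$. Let $\fo$ be a complete discrete valuation ring with uniformizer $t$ and perfect residue field $k$. For $\la=(\alpha;\beta)\in\CP_{m,2}$ with $m\le n$, put $\gamma_i=\alpha_i+\beta_i$. Let $\tau_j(\la)$ be the sum of the last $j$ terms of the sequence $(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$. The order of [AH] is given by $\mu\le\la$ if $\tau_j(\mu)\ge\tau_j(\la)$ for all $j$. Since $\alpha$ and $\beta$ are partitions,
\begin{equation*}\tag{1.1.1}
\min\Big\{\beta_j+\sum_{i\in I}\gamma_i\ \Big|\ I\subset[1,n],\ |I|=h-1,\ j\in[1,n]\setminus I\Big\}=\tau_{2h-1}(\la).
\end{equation*}
Put $M_\la=\bigoplus_i(\fo/t^{\gamma_i})e_i$ and $v_\la=\sum_{i=1}^nt^{\beta_i}e_i$. Applying (1.1.1) to minors, we see that the elementary divisors of $M_\la/\fo v_\la$ have exponents $\beta_i+\alpha_{i+1}$.

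Let $a=\alpha_1$, $b=\beta_1$ and $\Bc(\la)=(\beta'_b,\dots,\beta'_1,\alpha'_1,\dots,\alpha'_a)$, where the prime denotes the transposed partition. Let $M$ be an $\fo$-module of length $m$, and $v\in M$. A \emph{$\la$-chain} in $(M,v)$ is a chain $M=M_0\supset\dots\supset M_s=0$ such that $tM_{i-1}\subset M_i$, the lengths $c_i$ of $M_{i-1}/M_i$ form the sequence $\Bc(\la)$, and $v\in M_b$. For $\fo=k[[t]]$ the next lemma is contained in [AH, \S\S2--3].

\begin{stm}{Lemma 1.2.}
{\rm(i)} $(M,v)$ is isomorphic to $(M_\mu,v_\mu)$ for a unique $\mu$, called its type.

{\rm(ii)} If $(M,v)$ has a $\la$-chain, then $\mu\le\la$. If $\mu=\la$, it has exactly one.
\end{stm}

\begin{proof}
(i) Write $M=\bigoplus(\fo/t^{\gamma_i})e_i$ with $\gamma$ a partition, and $v=\sum t^{b_i}e_i$ with $0\le b_i\le\gamma_i$. Choose the generators so that $\sum b_i$ is minimal. The automorphisms $e_j\mapsto e_j+t^{\max(0,\gamma_i-\gamma_j)}e_i$ show that
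\begin{equation*}\tag{1.2.1}
b_i\le b_j+\max(0,\gamma_i-\gamma_j)\quad\text{for all }i,j.
\end{equation*}
So $(b_i)$ and $(\gamma_i-b_i)$ are partitions. They are determined by the elementary divisors of $M$ and $M/\fo v$.

(ii) The maximal length of a submodule generated by $h$ elements (resp.\ by $v$ and $h$ elements) is the sum of the first $2h$ (resp.\ $2h+1$) terms of the sequence of $\mu$. Intersecting such a submodule with a $\la$-chain bounds its length by $\sum\min(h,\beta'_i)+\sum\min(h',\alpha'_i)$, where $h'=h$ (resp.\ $h+1$). This is the corresponding sum for $\la$. Hence $\mu\le\la$.

The submodules $M_i=\sum_jt^{\max(0,\beta_j-b+i)}\fo e_j$ form a $\la$-chain in $M_\la$. For uniqueness, note that the $c_i$ are the column lengths of $\gamma$ and form a unimodal sequence. If $c_s$ is the smallest one, then the inclusion $t^{s-1}M\subset M_{s-1}$ is an equality. Otherwise $c_1$ is the smallest one, and $M_1\subset\ker t^{s-1}$ is an equality. We pass to $M/M_{s-1}$ or to $M_1$, and use induction on $s$.
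\end{proof}

\para{1.3.}
In equal characteristic put $\fo(R)=R[[t]]$ for a $k$-algebra $R$. In mixed characteristic put $\fo(R)=W(R)\otimes_{W(k)}\fo$ for a perfect $k$-algebra $R$. In the second case all schemes are perfect, and the words variety, smooth and proper refer to perfections. This has no effect on \'etale sheaves ([Z, Appendix A]). Put $r=2n$ and $N=2n+1$. Teichm\"uller coordinates identify $\fo_N=\fo/t^N$ with an affine space.

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the basis of $\fo^r$, and put
\[
X=\{(\omega,v)\in\We^2\fo_N^r\times\fo_N^r\mid\operatorname{Pf}(\omega)\text{ has valuation }n\}.
\]
We identify $(\omega,v)$ with the alternating matrix $\wt\omega=\omega+v\wedge e_0$ of size $2n+1$. Let $G$ be the connected group of automorphisms of $\fo_N^r\oplus\fo_Ne_0$ which fix $e_0$. It acts on $X$. It is generated by $GL_r(\fo_N)$ and by elements acting as $v\mapsto v+\omega u$. For $\la\in\CP_{n,2}$ put $\omega_\la=\sum t^{\gamma_i}e_i\wedge f_i$. Let $X_\la$ be the orbit of $z_\la=(\omega_\la,v_\la)$.

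\begin{stm}{Lemma 1.4.}
For every perfect field $k'\supset k$, the points $z_\la$ form a set of representatives for the $G(k')$-orbits in $X(k')$. On $X_\la$, the least valuation of a Pfaffian of size $2h$ is $\tau_{2h}(\la)$ for $\omega$, and $\tau_{2h-1}(\la)$ for $\wt\omega$. In particular $X_{\le\la}=\bigcup_{\mu\le\la}X_\mu$ is closed.
\end{stm}

\begin{proof}
We may assume that $\omega=\sum t^{\gamma_i}e_i\wedge f_i$. Using $SL_2(\fo)^n$ and translations, we may assume that $v=\sum t^{b_i}e_i$ with $b_i\le\gamma_i$. For $c=t^{\max(0,\gamma_i-\gamma_j)}$, the map $e_j\mapsto e_j+ce_i$, $f_i\mapsto f_i-ct^{\gamma_j-\gamma_i}f_j$ fixes $\omega$. Hence we can achieve (1.2.1) as before. The valuations are $G$-invariant, and (1.1.1) computes them at $z_\la$. They determine $\la$.
\end{proof}

\para{1.5.}
Let $Z$ be an orbit of a connected group $\Gamma$ over an algebraically closed field. Suppose that $\Gamma(k')$ is transitive on $Z(k')$ for every perfect extension field $k'$. Then the connected covering $\Gamma/\Gamma_z^0\to\Gamma/\Gamma_z$ has a section over the perfection of the generic point. So $\Gamma_z$ is connected, and every equivariant sheaf on $Z$ is constant. By Lemma 1.4 this applies to $X_\la$.

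\para{1.6.}
Let $\fo=k[[t]]$ and $J=\sum e_i\wedge f_i$. The exotic nilpotent cone is
\[
\FN=\{(x,v)\in\We^2k^r\times k^r\mid\operatorname{Pf}(tJ-x)=t^n\operatorname{Pf}(J)\}.
\]
Consider the map $(g,x,v)\mapsto g\cdot(tJ-x,v)$ from $G\times\We^2k^r\times k^r$ to $\We^2\fo_N^r\times\fo_N^r$. The image of its differential at $g=1$ contains the constants. Since $\mathfrak{gl}_r\cdot J=\We^2k^r$ and $J$ is invertible, it contains all terms of degree $j$ in $t$, by induction on $j$. So the map is smooth, and it restricts to a smooth map $G\times\FN\to X$.

We have $\coker(tJ-x)=k^r$, and the residue of the pairing $(tJ-x)^{-1}$ is the symplectic form. Hence two points of $\FN$ lie in the same $X_\la$ exactly when they are conjugate under $Sp_{2n}$. For $z_\la$, the pair $(\coker\omega,v)$ has type $(\alpha\cup\alpha;\beta\cup\beta)$. Thus the preimage of $X_\la$ is $G\times\mathbb O_\la$, with the labelling of [AH, Theorem 6.1]. In particular, $\ol X_\la$ and $\ol{\mathbb O}_\la$ have the same local intersection cohomology.

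We return to a general $\fo$. The next lemma is the source of the triangularity mentioned in the introduction.

\begin{stm}{Lemma 1.7.}
Let $(\omega,v)\in X_\nu$, and let $L\subset\fo^r$ be a submodule of colength $n$ such that $\omega\in\We^2L$. If $(\fo^r/L,v)$ has type $\la$, then $\la\le\nu$.
\end{stm}

\begin{proof}
Lift $\omega$ and $v$ to $\fo$. Choose a basis $u_i$ of $\fo^r$ such that the $t^{\gamma_i}u_i$ form a basis of $L$; here $\gamma_i=0$ for $i>n$. In the latter basis the Pfaffian of $\omega$ is a unit. Suppose that the Pfaffian on a set $I$ of indices is a unit. By expansion along the first row, we can remove the least element of $I$ and one other element so that it remains a unit. After $n-h$ such steps we have $2h$ indices, all greater than $n-h$. In the basis $u_i$, the corresponding Pfaffian has valuation at most $\sum_{i>n-h}\gamma_i$. Thus $\tau_{2h}(\nu)\le\tau_{2h}(\la)$.

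Next put $L'=(L+\fo v)\oplus\fo e_0$. Then $\wt\omega\in\We^2L'$, and its image in $\We^2(L'/tL')$ has rank $2n$. This is clear if $v\in L$. Otherwise $t^{\alpha_1}v$ is primitive in $L$. We extend it to a basis in which $\omega=t^{\alpha_1}v\wedge w+\omega'$, with $\omega'$ unimodular in the remaining vectors. Then $\wt\omega=v\wedge(e_0+t^{\alpha_1}w)+\omega'$, as required. The elementary divisors of $L'$ have exponents $\beta_i+\alpha_{i+1}$. So the same argument gives $\tau_{2h-1}(\nu)\le\tau_{2h-1}(\la)$.
\end{proof}

\section{Degenerations}

\para{2.1.}
In Sections 2 and 3, $k$ is algebraically closed of characteristic $p\ne l$, $p>0$. We treat two situations at once. In each we have a complete discrete valuation ring $R_0$. We let $S$ be the spectrum of its integral closure in an algebraic closure of its fraction field, and we have a ring $\CO(R)$ for each affine $S$-scheme $\operatorname{Spec}R$.

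(a) $R_0=W(k)$ and $\CO(R)=R[[t]]$.

(b) $\fo$ has mixed characteristic and uniformizer $\varpi$, $R_0=k[[\xi]]$, and
\[
\CO(R)=\fo(R)[[t]]/(\varpi-[\xi]t)\qquad\text{for $R$ perfect}.
\]
The second family is the one used by Bando [Ba]. In both cases $t$ is a non-zero-divisor and $\CO(R)/t=R$. So $\CO_N=\CO/t^N$ is an affine space over $S$. Let $\eta$ and $s$ be the generic and closed points of $S$. In both cases $\CO(s)=k[[t]]$. In case (a), $\CO(\eta)$ is a power series ring in characteristic zero. In case (b), $\CO(\eta)=\fo(\eta)$, with uniformizer $t=\varpi[\xi]^{-1}$.

The definitions in 1.3 now give $S$-schemes $X$ and $G$, and sections $z_\la$. The valuations in Lemma 1.4 define locally closed subschemes $X_\la$, whose fibres are the orbits.

\para{2.2.}
Put $\Lambda=\BF_l$. For an $S$-scheme $Z$, let $\Psi$ be the functor of nearby cycles from $Z_\eta$ to $Z_s$. For a constructible complex $K$ on $Z$, let $\Phi(K)$ be the cone of $K_s\to\Psi(K_\eta)$. We say that $K$ is \emph{locally acyclic} if $\Phi(K)=0$. This property is local on $Z$, and is stable under cones and proper direct images. It holds for the constant sheaf when $Z$ is smooth over $S$. The functor $\Psi$ commutes with Verdier duality ([Il, 4.2]). For locally closed $Z'\subset Z$, we write $\Lambda_{Z'}$ for the constant sheaf extended by zero.

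\begin{stm}{Lemma 2.3.}
Assume that $Z$ has connected fibres and a section $z$, and that $\Lambda_Z$ is locally acyclic. Let $K$ be a complex whose cohomology sheaves are constant on $Z_\eta$ and on $Z_s$. The following are equivalent:
{\rm(i)} the cohomology sheaves of $K$ are constant on $Z$;
{\rm(ii)} $K$ is locally acyclic;
{\rm(iii)} the cohomology sheaves of $z^*K$ are constant on $S$.
\end{stm}

\begin{proof}
The sheaf $\CH^i\Psi(K_\eta)$ is constant, with the same value as $\CH^iK_\eta$. So the gluing map $\CH^iK_s\to\CH^i\Psi(K_\eta)$ is given by a single linear map. Each condition says that this map is bijective for all $i$.
\end{proof}

\begin{stm}{Lemma 2.4.}
$X_\la$ is smooth over $S$.
\end{stm}

\begin{proof}
Let $Z_\gamma$ be the scheme of those $\omega$ which have the same elementary divisors as $\omega_\la$. It is covered by open sets on which one entry, say $\omega_{12}$, has the least possible valuation $\gamma_n$. Taking the first two rows and the Schur complement identifies such a set with the product of an open subset of an affine space and $Z_{(\gamma_1,\dots,\gamma_{n-1})}$. By induction $Z_\gamma$ is smooth. The same elimination gives local sections of the orbit map $GL_r(\CO_N)\to Z_\gamma$. Hence $X_\la$ is locally isomorphic to $Z_\gamma\times U$, where $U=\{v\mid(\omega_\la,v)\in X_\la\}$.

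Consider the affine space $E=\bigoplus_it^{\beta_i}(\CO_Ne_i\oplus\CO_Nf_i)$. By (1.2.1), its image in $\coker\omega_\la$ is stable under all endomorphisms. So $U\subset E$. By (1.1.1) we have $\{\omega_\la\}\times E\subset X_{\le\la}$. Therefore $U$ is open in $E$.
\end{proof}

\para{2.5.}
For $m\le n$ there is a projective $S$-scheme $\Gr_m$ whose geometric points are the submodules of $\CO^r$ of colength $m$. In case (a) it is a closed subscheme of a Grassmannian. In case (b), $\CO_N(R)^r$ is the cokernel of $\varpi-[\xi]t$ on the finite free $W(R)$-module $(\fo(R)[t]/t^N)^r$. We take the sublattices of colength $m$ which are stable under $\fo$ and $t$, and contain the image of $\varpi-[\xi]t$. They form a closed subscheme of the Witt vector Grassmannian, which is projective by [BS].

Let $\Bc=(c_1,\dots,c_h)$ be a composition of $m$ with positive parts. Let $C_\Bc$ be the scheme of chains $\CO(R)^r=L_0\supset\dots\supset L_h$ such that $tL_{i-1}\subset L_i$ and $L_{i-1}/L_i$ is a projective $R$-module of rank $c_i$. It is a tower of Grassmann bundles over $S$. It maps to $\Gr_m$ by $L_\bullet\mapsto L_h$. We note that

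\medskip\noindent
(2.5.1) \ The total spaces of $L_i/t^NL_0$ and of $\We^2L_h/t^N\We^2L_0$ are smooth over $C_\Bc$.
\medskip

Indeed, the successive quotients of $L_i\supset tL_{i-1}\supset\dots\supset t^iL_0\supset\dots\supset t^NL_0$ are vector bundles. Each step $L\supset L'$ has locally the form $P\oplus Q\supset P\oplus tQ$. So the quotients of $\We^2L\supset L\wedge L'\supset\We^2L'$ are vector bundles too. Since $2h<N$, both total spaces are towers of torsors under vector bundles.

\section{A local acyclicity result}

\para{3.1.}
Put $Y_m=\Gr_m\times\CO_N^r$. For $\mu\in\CP_{m,2}$, let $Y_\mu$ be the set of $(L,v)$ such that $(\CO^r/L,v)$ has type $\mu$. It has a section $y_\mu=(L_\mu,v_\mu)$, where $L_\mu$ is spanned by the $t^{\gamma_i}e_i$ and the $f_i$. For $0\le b\le h$ consider
\[
\pi_{\Bc,b}:\wh Y_{\Bc,b}=\{(L_\bullet,v)\in C_\Bc\times\CO_N^r\mid v\in L_b\}\to Y_m,\qquad(L_\bullet,v)\mapsto(L_h,v).
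\]
This map is proper, and its source is smooth by (2.5.1). For $\Bc=\Bc(\la)$ and $b=\beta_1$ we denote it by $\pi_\la:\wh Y_\la\to Y_m$. By Lemma 1.2, $Y_{\le\la}$ is the union of the images of the $\pi_\mu$ for $\mu\le\la$, hence is closed. Also $\pi_\la$ is a universal homeomorphism over $Y_\la$. So $Y_\la$ is locally closed, and the constant sheaf on the scheme $Y_\la$ is locally acyclic.

A geometric fibre of $Y_\mu$ has the form $\Gamma\times^{\Gamma_L}U$. Here $\Gamma=GL_r(\CO_N)$, $\Gamma_L$ is the stabilizer of $L=L_\mu$, and $U$ is an orbit of $\Gamma_L\ltimes(L/t^N\CO^r)$. By Lemma 1.2 (i), these transitivity statements hold over every perfect field. So $\Gamma_L$ and the stabilizers in $U$ are connected, by 1.5. The complex $(\pi_{\Bc,b})_*\Lambda$ is $\Gamma$-equivariant, and its restriction to $U$ is equivariant for the semidirect product. Hence its cohomology sheaves are constant on each fibre of $Y_\mu$, and Lemma 2.3 applies to it.

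\begin{stm}{Proposition 3.2.}
The cohomology sheaves of $(\pi_{\Bc,b})_*\Lambda$ are constant on each $Y_\mu$.
\end{stm}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. The complex for $b=h$ is the restriction of the complex for $b=0$ to the union of strata where $v\in L$. So we may assume that $b<h$. We check condition (iii) of Lemma 2.3.

Write $\mu=(\alpha;\beta)$, $M=\CO^r/L_\mu$ and $v=v_\mu$. The kernel $M[t]$ of $t$ has the basis $u_j=t^{\gamma_j-1}e_j$, where $\gamma_j>0$. Let $\mathbf G$ be the Grassmannian over $S$ of $c_h$-dimensional subspaces $W\subset M[t]$. It maps to $Y_{m-c_h}$ by $W\mapsto(L_\mu+W,v)$. By proper base change, $y_\mu^*(\pi_{\Bc,b})_*\Lambda$ is the direct image under $\mathbf G\to S$ of the pullback of $(\pi_{\Bc',b})_*\Lambda$, where $\Bc'=(c_1,\dots,c_{h-1})$. Let $\mathbf G_\nu$ be the preimage of $Y_\nu$. By induction, it suffices to show that the cohomology of $\mathbf G_\nu\to S$ with compact supports is constant on $S$.

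The type of $(M/W,v)$ is determined by the lengths of $M/(W+t^iM)$ and $M/(W+t^iM+\CO v)$. Hence it is determined by the position of $W$ relative to the two flags
\[
E_i=M[t]\cap t^iM,\qquad E'_i=M[t]\cap(t^iM+\CO v).
\]
The space $E_i$ is spanned by an initial segment of the $u_j$. Let $e\ge0$ be minimal with $t^{e+1}v\in t^{i+1}M$. Let $w_i$ be the sum of those terms $t^{e+\beta_j}e_j$ of $t^ev$ for which $e+\beta_j<i$. Each of these terms is killed by $t$, so it equals $0$ or $u_j$. If $fv+t^im'$ is killed by $t$, then $t^e$ divides $f$. It follows that $E'_i$ is spanned by $E_i$ and $w_i$.

Thus the two flags have the same relative position over $\eta$ and over $s$. They are therefore coordinate flags for one basis over $S$, and we refine them to complete coordinate flags. Then $\mathbf G_\nu$ is a union of intersections of two Schubert cells, one for each flag. Such an intersection has a partition into towers of $\mathbf A^1$- and $\mathbf G_m$-bundles over $S$, by the argument of Deodhar and Curtis [Cu]. Namely, write the first cell as a variety of minimal galleries. At each step, the position relative to the second flag either is constant on an affine line, or divides it into a point and its complement. The assertion follows.
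\end{proof}

\begin{stm}{Theorem 3.3.}
For every $\la\in\CP_{n,2}$, the sheaf $\Lambda_{X_\la}$ on $X$ is locally acyclic.
\end{stm}

\begin{proof}
Put $\wt X=\{(L,\omega,v)\in\Gr_n\times X\mid\omega\in\We^2L\}$. It is closed in $\Gr_n\times X$, since the condition is closed on $C_{(1,\dots,1)}\times X$. So the projection $f:\wt X\to X$ is proper. Let $\wt X^\mu$ be the preimage of $Y_\mu$ under $(L,\omega,v)\mapsto(L,v)$. It is $G$-stable, since $\omega u\in L$ for all $u$.

The scheme $\wh Y_\la\times_{Y_n}\wt X$ is open in the scheme of all $(L_\bullet,\omega,v)$ with $v\in L_b$ and $\omega\in\We^2L_h$. So it is smooth by (2.5.1). Hence the pullback of $(\pi_\la)_*\Lambda$ to $\wt X$ is locally acyclic. This complex equals $\Lambda$ on $\wt X^\la$, and vanishes on $\wt X^\mu$ unless $\mu\le\la$. Its cohomology sheaves are constant on each $\wt X^\mu$, by Proposition 3.2. By ascending induction on $\la$, it follows that $\Lambda_{\wt X^\la}$ is locally acyclic.

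Therefore $K=f_*\Lambda_{\wt X^\la}$ is locally acyclic and $G$-equivariant. By Lemma 1.7, its restriction to $X_\nu$ vanishes unless $\nu\ge\la$. Its restriction to $X_\la$ is non-zero. Indeed $(L_\la,z_\la)\in\wt X^\la$, and a non-empty variety has non-zero cohomology with compact supports.

We now use descending induction on $\la$. Let $\nu$ be maximal with $K|_{X_\nu}\ne0$. Then $X_\nu$ is open in a closed set containing the support of $K$. So $K|_{X_\nu}$ is locally acyclic. By 1.5 and Lemmas 2.3 and 2.4, its cohomology sheaves are constant. If $\nu>\la$, its extension by zero is thus locally acyclic by induction. We may then replace $K$ by the cone of the map from this extension to $K$.

After finitely many steps, $K$ is the extension by zero of a non-zero complex on $X_\la$ with constant cohomology sheaves. Let $i$ be its top degree. Suppose that some stalk $\Phi(\Lambda_{X_\la})_z$ is non-zero, with top degree $j$. The truncation filtration of $K$ gives $H^{i+j}(\Phi(K)_z)\ne0$, which is a contradiction.
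\end{proof}

By reduction modulo $l$, the theorem also holds for $\Lambda=\BZ_l$. In what follows, $\IC$ is the intermediate extension for the middle perversity, placed in degree 0 on the open stratum. For integral coefficients we use the usual perverse $t$-structure, not its dual.

\begin{stm}{Corollary 3.4.}
Let $\Lambda=\BF_l$ or $\BZ_l$. For every equivariant complex $K$ on $X_\eta$, the canonical maps $(\Psi K)_{z_\mu(s)}\to K_{z_\mu(\eta)}$ are isomorphisms. Moreover
\[
\Psi\IC(\ol X_{\la,\eta},\Lambda)=\IC(\ol X_{\la,s},\Lambda).
\]
\end{stm}

\begin{proof}
By 1.5, $K$ lies in the triangulated category generated by the sheaves $\Lambda_{X_{\nu,\eta}}$. So the first assertion follows from Theorem 3.3, which also shows that $\Psi K$ is constructible along the orbits. Since $\Psi$ commutes with duality, it preserves costalks as well. The two fibres of each stratum have the same dimension, by Lemma 2.4. Hence $\Psi$ preserves the conditions on stalks and costalks which characterize $\IC$.
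\end{proof}

\section{Extension algebras}

\para{4.1.}
In Sections 4 and 5 we work over $\BC$, in equivariant derived categories for the classical topology. The coefficient ring $\Lambda$ is $\BZ$ or a field. We consider two cases $\kappa=1,2$. Let $V=\BC^{\kappa n}$.

For $\kappa=1$ put $H=GL(V)$ and $\mathfrak x=\operatorname{End}V$. For $\kappa=2$ put $H=Sp(V)$, and let $\mathfrak x$ be the space of self-adjoint endomorphisms. Let $\FN_\kappa$ be the set of $(x,v)\in\mathfrak x\times V$ with $x$ nilpotent. Thus $\FN_1$ is the enhanced nilpotent cone, and $\FN_2=\FN$. In both cases the orbits are indexed by $\CP_{n,2}$, and the stabilizers are connected ([AH], [Ka1]).

Fix $d\ge n$. A \emph{flag} is a sequence $0=F_0\subset\dots\subset F_{2d}=V$, with repetitions allowed, such that $F_{2d-i}=F_i^\perp$ if $\kappa=2$. Consider the smooth variety of triples $(F,x,v)$ with $xF_i\subset F_{i-1}$ and $v\in F_d$. Let $\CL$ be the direct image on $\FN_\kappa$ of its constant sheaf, shifted on each component by the dimension.

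Let $B$ be the path algebra over $\Lambda$ of the quiver $\bullet\rightleftarrows\bullet$, graded by length. Put
\[
A=\big(M_d(B)^{\otimes n}\big)^{S_n}.
\]
The degree zero part $A_0$ is a Schur algebra. Its modules are the polynomial representations of $GL_d\times GL_d$ of degree $n$. As a right $A_0$-module, $A$ is a direct sum of tensor products of divided powers of the two standard modules. So it is projective. Similar convolution algebras attached to curves are studied in [MM].

\begin{stm}{Proposition 4.2.}
There is an algebra isomorphism $\Hom^\bullet(\CL,\CL)\simeq A$, under which $A_j$ lies in cohomological degree $\kappa j$.
\end{stm}

\begin{proof}
The Fourier--Sato transform in $x$ ([KS, 3.7]) is fully faithful. It turns $\CL$ into the complex on $\mathfrak x\times V$ defined in the same way by the conditions $xF_i\subset F_i$ and $v\in F_d$. We compute with this complex. We drop the shifts during the computation, so that all degrees are even and no signs arise.

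For $n=1$ and a fixed $x$, we obtain $d$ copies of $\Lambda_{\BC^\kappa}[\kappa]\oplus\Lambda_{\{0\}}$. When $\kappa=2$, this is the decomposition of the direct image from the blow-up of $\BC^2$. The extension algebra of this sum of two objects is $B$. The arrows are the restriction and Gysin maps, both of degree $\kappa$.

If $x$ has $n$ distinct eigenvalues, then $V$ is the sum of $n$ eigenspaces of dimension $\kappa$. Over such an $x$ our complex is the $n$-th external power of the one for $n=1$, and the monodromy permutes the factors. So restriction gives an algebra homomorphism $\rho:\Hom^\bullet(\CL,\CL)\to A$.

The source of $\rho$ is the equivariant Borel--Moore homology of the variety $Z$ of quadruples $(F,F',x,v)$ such that both flags satisfy the conditions. Filter $Z$ by the relative position of $F$ and $F'$. Each piece is a vector bundle over a space $H/Q$, where $Q$ is connected with Levi factor $\prod GL_{c_i}$ and $\sum c_i=n$. Up to shift its homology is $\Lambda[x_1,\dots,x_n]^{S_\Bc}$, where $S_\Bc=\prod S_{c_i}$.

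Over a fixed set of $n$ distinct eigenvalues, this piece has one component for each distribution of the eigenvalues among the factors $GL_{c_i}$. Each component is a vector bundle over a homogeneous space whose stabilizer is connected and solvable of rank $n$. So the homology there is $\operatorname{Ind}_{S_\Bc}^{S_n}\Lambda[x_1,\dots,x_n]$, and restriction is the standard isomorphism onto the $S_n$-invariants. All these groups lie in even degrees, so the filtration gives short exact sequences. By induction along it, $\rho$ is bijective.
\end{proof}

\para{4.3.}
The vanishing of $\Hom^{<0}(\CL,\CL)$ says that the map defining $\CL$ is semismall. So $\CL$ is perverse for every $\Lambda$. For $\Lambda=\BQ$ it is semisimple, and its simple summands correspond to the simple $A_0$-modules. There are $|\CP_{n,2}|$ of these, so every orbit occurs. Matching simple modules gives a bijection between the orbits in $\FN_1$ and those in $\FN_2$.

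This bijection doubles dimensions. First, it matches the two zero orbits. Indeed, in both cases the Fourier transform of $\delta=\Lambda_{\{0\}}$ restricts over a generic $x$ to $\Lambda_{\{v=0\}}$, with trivial monodromy. Next, let $I$ be a simple summand. The stalk of $\CL$ at $0$ is the cohomology of flag varieties. Hence $\Hom^\bullet(I,\delta)$ is free over $\Hom^\bullet(\delta,\delta)$, on the dual of the stalk $I_0$. The largest degree of a generator is $\dim\operatorname{supp}I$, and it is doubled by Proposition 4.2.

Number the orbits $O_1,O_2,\dots$ by non-decreasing dimension, compatibly with the bijection. Put $U_j=\bigcup_{i\ge j}O_i$. For $\kappa=1$, the $\la$-chains of Lemma 1.2 give a component of the variety of triples which resolves $\ol O_j$. Let $\varepsilon_j\in A_0$ be the corresponding idempotent. For both values of $\kappa$ and all $\Lambda$, we have
\begin{equation*}\tag{4.3.1}
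\varepsilon_j\CL|_{U_j}\simeq\Lambda_{O_j}[\dim O_j].
\end{equation*}
This is clear for $\kappa=1$, and follows for $\kappa=2$ and $\Lambda=\BQ$. For $\Lambda=\BZ$, consider an orbit which is open in the support of $\varepsilon_j\CL$. By perversity, the stalk there lies in a single degree after reduction modulo any prime. So it is free, and (4.3.1) follows from the rational case.

For $\epsilon=1$, the next lemma follows from the pavings of Mautner [Ma2]. We use the reduction to graded flags employed there, which goes back to De Concini, Lusztig and Procesi. We then apply the diagonal argument of [ES], in the manner of [CEFR].

\begin{stm}{Lemma 4.4.}
Let $\kappa=1$, $z=(x,v)\in\FN_1$ and $\epsilon\in\{0,1\}$. The variety $\mathcal B$ of flags with $xF_i\subset F_{i-\epsilon}$ and $v\in F_d$ has no odd cohomology, with coefficients in any field.
\end{stm}

\begin{proof}
Identify $(V,x,v)$ with $(M_\la,t,v_\la)$, and give $t^je_i$ the degree $j-\beta_i$. This grades $V$ and $\fg=\operatorname{End}V$. Put $T_j=\fg_{j+1}\times V_j$, so that $z\in T_0$. The resolution by $\la$-chains is $H\times^PT_{\ge0}$, where $\operatorname{Lie}P=\fg_{\ge0}$. Hence $Pz$ is open in $T_{\ge0}$, and the map
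\begin{equation*}\tag{4.4.1}
\fg_j\to T_j,\qquad\phi\mapsto([\phi,x],\phi v)
\end{equation*}
is surjective for $j\ge0$. In particular $z+T_{>0}$ is an orbit of the unipotent radical of $P$.

Consider the smooth variety of all $(F,x',v')$ with $x'F_i\subset F_{i-\epsilon}$ and $v'\in F_d$. The preimage of $z+T_{>0}$ in it is the product of $\mathcal B$ and an affine space. Let $\BC^*$ act with weight $j$ on $T_j$. By the Bia\l ynicki-Birula decomposition, the same preimage is filtered by affine space bundles over the components of $\mathcal B^{\BC^*}$. So it suffices to treat one such component $C$. It consists of graded flags. It is projective, and it is smooth by (4.4.1) for $j=0$.

For $F,F'\in C$, let $\fg_0(F,F')$ consist of the $\phi\in\fg_0$ with $\phi F_i\subset F'_i$. Let $T_0(F,F')$ consist of the $(x',v')\in T_0$ with $x'F_i\subset F'_{i-\epsilon}$ and $v'\in F'_d$. Then (4.4.1) induces a surjection of vector bundles on $C\times C$,
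\[
\fg_0/\fg_0(F,F')\to T_0/T_0(F,F').
\]
Its kernel $\mathcal E$ restricts to the tangent bundle on the diagonal, so it has rank $\dim C$. The identity of $V$ gives a section of $\mathcal E$ whose zero scheme is the diagonal. So the class of the diagonal is the top Chern class of $\mathcal E$. This is an integral polynomial in the Chern classes of the tautological bundles on the two factors, say $\sum a_i\otimes b_i$. Every class $c$ on $C$ then equals $\sum(\int_Cca_i)b_i$, and the $b_i$ have even degree.
\end{proof}

The next argument is modelled on Kato's theory of extension algebras [Ka2].

\begin{stm}{Proposition 4.5.}
Let $\Lambda$ be a field and $z\in O_j$. The $A$-module $H^\bullet(\CL_z)$ is the same for $\kappa=1$ and $\kappa=2$, apart from its grading. Its dual is generated by the dual of $H^{-\dim O_j}(\CL_z)$. For $\kappa=2$ it lies in even degrees.
\end{stm}

\begin{proof}
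Put $A^j=\Hom^\bullet(\CL|_{U_j},\CL|_{U_j})$ and $\varepsilon=\varepsilon_j$, and let $i$ be the inclusion of $O=O_j$. By (4.3.1) we have, up to shifts,
\[
R=\varepsilon A^j\varepsilon=H^\bullet_H(O),\quad A^j\varepsilon=\Hom^\bullet(\Lambda_O,i^!\CL),\quad\varepsilon A^j=\Hom^\bullet(i^*\CL,\Lambda_O).
\]
There is a long exact sequence
\begin{equation*}\tag{4.5.1}
\cdots\to\Hom^\bullet(i^*\CL,i^!\CL)\to A^j\to A^{j+1}\to\cdots.
\end{equation*}

Let $\kappa=1$. A stabilizer consists of the invertible elements of $1+I$, for a finite-dimensional algebra $I$. So its reductive quotient is a product of general linear groups, and $H_H^\bullet(O)$ is even. By Lemma 4.4 and self-duality, the part of $\CL$ with $\dim F_d=m$ has stalks and costalks only in degrees $\equiv m\pmod2$. By [JMW, \S2.2], $i^*\CL$ and $i^!\CL$ are then sums of shifted constant sheaves, and (4.5.1) breaks into short exact sequences. Thus

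\medskip\noindent
(4.5.2) \ $A^j\varepsilon$ and $\varepsilon A^j$ are free of finite rank over $R$, and the product map $A^j\varepsilon\otimes_R\varepsilon A^j\to A^j$ is injective.
\medskip

Moreover $A^{j+1}=A^j/A^j\varepsilon A^j$.

Now let $\kappa=2$. Assume by induction that $A^j$ is the same quotient of $A$ as for $\kappa=1$. Then (4.5.2) holds, since it is a property of this algebra. A non-zero equivariant complex on $O$ has non-zero maps to and from shifts of $\Lambda_O$, because its cohomology sheaves are constant. So bases of $\varepsilon A^j$ and $A^j\varepsilon$ identify $i^*\CL$ and $i^!\CL$ with sums of shifted constant sheaves. The first map in (4.5.1) is then the product map, which is injective. Hence again $A^{j+1}=A^j/A^j\varepsilon A^j$, and the induction continues.

In both cases the dual of $H^\bullet(\CL_z)$ is $\Lambda\otimes_R\varepsilon A^j$. All the assertions follow.
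\end{proof}

\section{Integral coefficients}

\para{5.1.}
Let $D$ be an $A_0$-module which is free of finite rank over $\Lambda$. It has a finite projective resolution $P_\bullet$ ([AB]). Then $\Hom_{A_0}(P_\bullet,\CL)$ is a finite complex of perverse sheaves in degrees $\ge0$. Let $\CF(D)$ be its image in the equivariant derived category. This construction commutes with change of coefficients, and takes short exact sequences to triangles. Since $A$ is projective over $A_0$, we have
\begin{equation*}\tag{5.1.1}
\Hom^\bullet(\CF(D),\CL)=A\otimes_{A_0}D.
\end{equation*}
There is also a spectral sequence
\begin{equation*}\tag{5.1.2}
\Ext^i_{A_0}(D,H^j(\CL_z))\Rightarrow H^{i+j}(\CF(D)_z).
\end{equation*}
For $\Ba=(a_1,\dots,a_{2d})$ with sum $n$, let $\We^\Ba$ be the tensor product of the exterior powers $\We^{a_i}$. They are taken of the standard module of the first $GL_d$ for $i\le d$, and of the second for $i>d$.

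\begin{stm}{Lemma 5.2.}
Let $\kappa=1$ and let $\Lambda$ be a field. The stalks of $\CF(\We^\Ba)$ lie in degrees $\equiv a_1+\dots+a_d\pmod2$.
\end{stm}

\begin{proof}
The part $\CL'$ of $\CL$ with $F_d=0$ lives on the ordinary nilpotent cone $\CN_n$. By [Ma1], the equivariant perverse sheaves on $\CN_n$ form a highest weight category, equivalent to polynomial representations of $GL_n$ of degree $n$. The standard objects are the ${}^pj_!$-extensions, and $\CL'$ is a full tilting object. The sheaf $C_n=\Lambda_{\CN_n}[\dim\CN_n]$ is perverse, as $\CN_n$ is a complete intersection. Its stalks show that it is the standard object of the regular orbit.

So $C_n$ has a finite coresolution by summands of sums of $\CL'$, and this remains exact under $\Hom(-,\CL')$. Hence $C_n=\CF(D)$ with $D=\Hom(C_n,\CL')$. The module $D$ is the stalk of $\CL'$ at a regular element. Its weights are those with entries 0 and 1, each occurring once. Thus $D=\We^n$.

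Let $Z_\Ba$ be the variety of triples $(F,x,v)$ with $\dim F_i/F_{i-1}=a_i$, $x$ nilpotent, $xF_i\subset F_i$ and $v\in F_d$. Consider the induction functor given by the diagram $\prod\CN_{a_i}\leftarrow Z_\Ba\to\FN_1$, with the usual shift. It takes external products of the sheaves attached to flag types to the sheaf of the concatenated type. It commutes with the Fourier transform. Under the restriction $\rho$ of 4.2 it becomes induction from $\prod S_{a_i}$. So on projective modules over Schur algebras, and on their morphisms, it is the tensor product.

Applying it to the above coresolutions, we find that $\CF(\We^\Ba)$ is induced from $\boxtimes_iC_{a_i}$. That is, it is the direct image of $\Lambda_{Z_\Ba}[\dim Z_\Ba]$. Since $\dim Z_\Ba=n^2-n+a_1+\dots+a_d$, the assertion follows from Lemma 4.4 with $\epsilon=0$.
\end{proof}

\begin{stm}{Proposition 5.3.}
Let $\Lambda$ be a field and $\kappa\in\{1,2\}$. For every Weyl module $D$ and every $z$, we have $\Ext^i_{A_0}(D,H^\bullet(\CL_z))=0$ for $i>0$.
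\end{stm}

\begin{proof}
By Proposition 4.5 we may take $\kappa=1$. Consider modules of degree $m$ in the first factor $GL_d$. Call such a module $D$ \emph{good} if the stalks of $\CF(D)$ lie in degrees $\equiv m\pmod2$. Projective modules are good by Lemma 4.4.

Let $D$ be good, and take an exact sequence $0\to D'\to P\to D\to0$ with $P$ projective. By (5.1.1), every map from $\CF(D)$ to a shift of $\CL$ factors through $\CF(P)$. These maps separate the vectors of the stalk at $z\in O_j$. Indeed, by parity ([JMW, \S2.2]) and (4.3.1), $\CF(D)|_{O_j}$ is a sum of shifted constant sheaves, and the restriction map
\[
\Hom^\bullet(\CF(D),\varepsilon_j\CL)\to\Hom^\bullet(\CF(D)|_{O_j},\Lambda_{O_j}[\dim O_j])
\]
is surjective. So we have an exact sequence
\[
0\to H^\bullet(\CF(D)_z)\to\Hom_{A_0}(P,H^\bullet(\CL_z))\to H^\bullet(\CF(D')_z)\to0,
\]
and $D'$ is good. Repeating this along a projective resolution gives $\Ext^{>0}_{A_0}(D,H^\bullet(\CL_z))=0$.

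By Lemma 5.2, this vanishing holds for all $\We^\Ba$. Hence it holds for all tilting modules, which are summands of sums of these ([Do]). A Weyl module has a finite coresolution by tilting modules, so the proposition follows by dimension shifting.
\end{proof}

\begin{stm}{Theorem 5.4.}
For every orbit $O\subset\FN$, the stalks of $\IC(\ol O,\BZ)$ are free abelian groups.
\end{stm}

\begin{proof}
Let $D$ be the Weyl module over $\BZ$ such that $D\otimes\BQ$ corresponds to $O$ in 4.3. Put $K=\CF(D)$, so that $K\otimes\BQ=\IC(\ol O,\BQ)[\dim O]$. By (5.1.2) and Propositions 4.5 and 5.3, the stalks of $K\otimes^L\BF_l$ lie in even degrees for every prime $l$. By the universal coefficient theorem, the stalks of $K$ are free. Hence $K$ is supported on $\ol O$, restricts to $\BZ[\dim O]$ on $O$, and satisfies the strict support condition.

By construction, $K\otimes^L\BF_l$ lies in perverse degrees $\ge0$ for every $l$. Let $i$ be the inclusion of an orbit $O'\ne O$. Then $i^!K$ lies in degrees $\ge-\dim O'$, and its cohomology in degree $-\dim O'$ is torsion free. This group vanishes rationally, so it is zero. Therefore $K=\IC(\ol O,\BZ)[\dim O]$.
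\end{proof}

\begin{stm}{Proposition 5.5.}
Let $z\in\FN(\BQ)$. The group $\operatorname{Gal}(\ol\BQ/\BQ)$ acts trivially on the Tate twist $\CH^{2i}_z\IC(\ol O,\BQ_l)(i)$.
\end{stm}

\begin{proof}
The algebra $\Hom^\bullet(\CL,\CL)$ is the equivariant Borel--Moore homology of the nilpotent analogue of the variety $Z$ in 4.2. This has the same kind of filtration, defined over $\BQ$. So the algebra is spanned by equivariant cycles defined over $\BQ$, and its convolution action on the twisted homology of the fibre over $z$ commutes with the Galois group.

By Proposition 4.5, this homology is generated by its part of the top degree allowed by semismallness. That part is an absolutely simple $A_0$-module, and it has a basis of irreducible components. The Galois group permutes the basis and acts by scalars, so it acts trivially. Hence it acts trivially on all the twisted homology. Finally, the $\IC$ complexes are cut out of $\CL$ by idempotents of $A_0$.
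\end{proof}

\section{Kostka polynomials}

\begin{stm}{Theorem 6.1.}
Let $\fo$ be a complete discrete valuation ring with perfect residue field $k$, and let $l$ be a prime invertible in $k$. Let $\la,\mu\in\CP_{n,2}$, let $z$ be a geometric point of $X_\mu$, and put $K=\IC(\ol X_\la,\BZ_l)$.

{\rm(i)} $\CH^i_zK$ is a free $\BZ_l$-module. It vanishes unless $4$ divides $i$.

{\rm(ii)} $\sum_i(\rank\CH_z^{4i}K)\,y^{2i}=y^{-a(\la)}\wt K_{\la,\mu}(y)$.

{\rm(iii)} If $k=\BF_q$ and $z$ is rational, the geometric Frobenius acts on $\CH^{4i}_zK$ as the scalar $q^{2i}$.

{\rm(iv)} The dimension of $\CH^i_z\IC(\ol X_\la,\BF_l)$ depends only on $i$, $\la$, $\mu$ and $l$. It equals the corresponding dimension for the complex exotic nilpotent cone.
\end{stm}

\begin{proof}
For (i), (ii) and (iv) we may assume that $k$ is algebraically closed. The stalks do not change under an extension of algebraically closed fields. Apply Corollary 3.4, with coefficients $\BZ_l$ or $\BF_l$. Case (b) of 2.1 identifies the stalks for $\fo$ of mixed characteristic with those for $k[[t]]$. Case (a) identifies the latter with the stalks in characteristic zero, hence with those for $\BC[[t]]$. By 1.6 and the comparison with the classical topology, these are the stalks on the complex cone $\FN$. This proves (iv).

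The stalks of $K$ are free by Theorem 5.4. Their ranks are independent of $\fo$, so they may be computed for $\ol\BF_{q'}[[t]]$, with $q'$ odd and prime to $l$. There they are given by $(*)$, by [SS2, Theorem 5.7]. This proves (i) and (ii).

For (iii), lift the Frobenius of $\ol\BF_q$ to an automorphism of $S$, fixing $\xi$ in case (b). It acts on the family and fixes the sections $z_\mu$. The isomorphisms of Corollary 3.4 are canonical, so they commute with it. Case (a) and Proposition 5.5 now give (iii) for $\BF_q[[t]]$, since the stalks are torsion free. In case (b), the points $z_\mu$ formed with the uniformizers $t$ and $\varpi$ are conjugate over the perfection of $\BF_q((\xi))$, by Lemma 1.4. So (iii) follows for $\fo$ at $z_\mu$. All $\BF_q$-points of $X_\mu$ are conjugate to $z_\mu$ under $G(\BF_q)$, which completes the proof.
\end{proof}

\par\medskip\noindent\textbf{Remark 6.2.}
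One cannot replace $\BZ_l$ by $\BF_l$ in (i) and (ii). For $n=2$ and $\la=(-;2)$, the variety $\ol{\mathbb O}_\la$ is the quadric cone in $\BC^5$. Its link has $H^4=\BZ/2$. So $\CH^3\IC(\ol{\mathbb O}_\la,\BF_2)$ is non-zero at the vertex, and by (iv) the same holds for every $\fo$ in which 2 is invertible. We do not compute the numbers in (iv) in this paper.

\para{6.3.}
We finish with an elementary consequence. Let $k=\BF_q$, and let $M$ be an $\fo$-module of length $2n$ with a perfect alternating pairing into $\fo[t^{-1}]/\fo$. For $\fo=\BZ_p$ this is a symplectic abelian group of order $p^{2n}$. Let $v\in M$. Since $M$ is an orthogonal sum of hyperbolic planes, Lemma 1.4 shows that $(M,v)\simeq(\coker\omega_\mu,v_\mu)$ for a unique $\mu$. Let $\chi^\la$ be the irreducible character of the Weyl group of type $C_n$ indexed by $\la$.

\begin{stm}{Corollary 6.4.}
The number of chains $M_1\subset\dots\subset M_n$ of isotropic submodules of $M$, with $M_i$ of length $i$ and $v\in M_n$, equals $\sum_{\la}\chi^\la(1)\wt K_{\la,\mu}(q)$.
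\end{stm}

\begin{proof}
Let $L_i\subset\fo^r$ be the preimage of $M_i^\perp$. This identifies the chains with the $\BF_q$-points of the fibre over $z_\mu$ of
\[
\{(L_\bullet,\omega,v)\in C_{(1,\dots,1)}\times X\mid v\in L_n,\ \omega\in\We^2L_n\}\to X.
\]
In the families of 2.1 this map is proper, and its source is smooth by (2.5.1). So the direct image of $\BZ_l$ is locally acyclic. By Corollary 3.4 and 1.6, the fibre has the same cohomology as the exotic Springer fibre in characteristic zero. By the exotic Springer correspondence ([Ka1], [SS1, Theorems 5.4 and 7.1]), the direct image with rational coefficients there is $\bigoplus_\la\IC(\ol{\mathbb O}_\la)[-2a(\la)]^{\oplus\chi^\la(1)}$. As in the proofs of 5.5 and 6.1 (iii), Frobenius acts on $H^{2i}$ of the fibre by $q^i$. The trace formula and Theorem 6.1 (ii) give the result.
\end{proof}

\end{document}
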